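\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Id{\operatorname{Id}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Ad{\operatorname{Ad}}
\def\ad{\operatorname{ad}}
\def\dist{\operatorname{dist}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\G{{\mathcal G}}
\def\E{{\mathcal E}}
\def\M{{\mathcal M}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[Coboundaries over integrable systems by majorants]
{A proof by majorants of the noncommutative Liv\v{s}ic theorem over integrable systems}
\author{Claude}
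\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of de la Llave and Saprykina. Let
$\eta_\eps$, with $\eta_0=\Id$, be an analytic family of cocycles over
$f(\theta,I)=(\theta+I,I)$, taking values in a Banach algebra or a Lie
group. If its periodic data are trivial, or if it is a coboundary as a
formal power series, then it is an analytic coboundary.

The proof uses no Nash--Moser iteration. We determine the logarithmic
derivative of the conjugacy order by order in $\eps$, and convergence
follows from one inequality, $S_N\le 1+S_{N-1}^3/8$.

A separate argument shows that the conjugacy continues to the whole
parameter disc.
\end{abstract}

\maketitle

\section{Introduction}

Let $V\subset\RR^d$ be open and convex, and let $f(\theta,I)=(\theta+I,I)$
act on the annulus $\M=\TT^d\times V$. Given an analytic family of maps
$\eta_\eps$ from $\M$ to a Banach algebra $\G$, with $\eta_0=\Id$, we look
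for an analytic family $\phi_\eps$ such that
\begin{equation}\label{cob}
\eta_\eps=(\phi_\eps\circ f)^{-1}\cdot\phi_\eps .
\end{equation}
Along an orbit this equation telescopes:
\begin{equation}\label{tele}
\eta^{(N)}_\eps(p):=\eta_\eps(f^{N-1}p)\cdots\eta_\eps(fp)\,\eta_\eps(p)
=\phi_\eps(f^Np)^{-1}\phi_\eps(p).
\end{equation}
So it can be solved only under the following condition.

\begin{definition}
The family satisfies the Periodic Orbit Condition (POC) if
$\eta^{(N)}_\eps(p)=\Id$ for all $\eps$ whenever $p\in\M$ and $f^Np=p$.
\end{definition}

De la Llave and Saprykina \cite{LS22} proved that POC is also sufficient.
Their proof, the only one we know of, is a Nash--Moser iteration. The
purpose of this paper is to obtain their theorem by a direct estimate of a
power series.

\medskip

Results that pass from periodic data to a coboundary go back to Liv\v{s}ic
\cite{Liv72}, for \emph{hyperbolic} base dynamics. For matrix cocycles over
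such a base, see Kalinin \cite{Kal11}. For \emph{integrable} dynamics,
obstructions on periodic orbits appear in Poincar\'e's discussion of uniform
integrability \cite[Chapter V]{Poi}, and their sufficiency for Hamiltonian
families was studied by de la Llave \cite{Ll96}.

\medskip

Several ingredients below are borrowed. Lemma~\ref{vanish}, and the
observation that POC passes to the leading coefficient in $\eps$, are from
\cite{LS22}. The maximum principle on discs transverse to the resonances is
used in \cite{LS21,LS22}. We prove all of this again. Solving for the
generator of a conjugacy is the deformation method of Moser \cite{Mos65};
see also \cite{LMM86}. Weights that are powers of the distance to the
boundary come from Nagumo's proof of the Cauchy--Kovalevskaya theorem
\cite{Nag42,Wal85}. Treschev \cite{Tre23} applies majorants of
Cauchy--Kovalevskaya type to a different flow in normal form theory. Our
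contribution is to notice that, in suitable norms, the deformation equation
for \eqref{cob} is of Cauchy--Kovalevskaya type.

\subsection{Notations and statement of the results}

Let $\Omega\subset\CC^d$ be a nonempty, bounded, open, convex set, invariant
under complex conjugation, and take $V=\Omega\cap\RR^d$. We write
\begin{gather*}
\TT^d_s=\{\theta\in\CC^d/\ZZ^d:\ \max_j|\Im\theta_j|<s\},\qquad
\E_t=\{\eps\in\CC:\ |\eps|<t\},\\
\Omega_\kappa=\{I\in\Omega:\ \dist(I,\partial\Omega)>\kappa\}.
\end{gather*}
Vectors carry the Euclidean norm, and $|k|_1=\sum_j|k_j|$. The Banach
algebra $\G$ is complex, with $|\Id|=1$; this can be arranged by
complexifying and renorming. Taylor and Fourier coefficients are denoted by
\[
v_\eps=\sum_{n\ge0}\eps^nv^n,\qquad
v(\theta,I)=\sum_{k\in\ZZ^d}\hat v_k(I)e^{2\pi i\<k,\theta\>}.
\]
We often omit the subscript $\eps$.

The following is the main theorem of \cite{LS22}.

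\begin{theorem}\label{main}
Let $\eta:\E_\rho\times\TT^d_\rho\times\Omega\to\G$ be bounded and
holomorphic, with $\eta_0=\Id$. The following are equivalent.
\begin{itemize}
\item[$(A)$] The family $\eta$ satisfies POC.
\item[$(B)$] Some formal series $\phi=\Id+\sum_{n\ge1}\eps^n\phi^n$ with
continuous coefficients satisfies \eqref{cob} at every point of $\M$.
\item[$(C)$] Equation \eqref{cob} has a solution with $\phi_0=\Id$ that is
holomorphic in a complex neighbourhood of $\{0\}\times\M$.
\end{itemize}
When they hold, for all $0<s<\rho$ and $0<\kappa\le1$ there are $t>0$ and a
solution such that $\phi$ and $\phi^{-1}$ are holomorphic and bounded by $2$
on $\E_t\times\TT^d_s\times\Omega_\kappa$. Any prescribed $t<\rho$ will do
if $\sup|\eta-\Id|$ is small enough in terms of $d,\rho,s,\kappa,t$.
\end{theorem}

The abstract of \cite{LS22} announces a solution for all
$\eps\in\E_{\rho/2}$. The theorem stated there allows a smaller disc, and
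its proof shrinks the disc unless $\eta-\Id$ is small. The next statement,
which is not needed for Theorem~\ref{main}, covers the announced form as
well.

\begin{theorem}\label{global}
If $\eta$ is as in Theorem~\ref{main} and satisfies POC, then \eqref{cob}
has a solution holomorphic in a complex neighbourhood of $\E_\rho\times\M$.
\end{theorem}

Lie groups are treated in Section~\ref{sec:Lie}.

\subsection{Comments on the argument}

Taylor expansion gives $(C)\Rightarrow(B)$. If $(B)$ holds and $f^Np=p$,
then \eqref{tele} shows that the holomorphic function
$\eps\mapsto\eta_\eps^{(N)}(p)$ has Taylor series $\Id$. This gives $(A)$.

The content of the theorem is $(A)\Rightarrow(C)$. At each order in $\eps$
one has to solve a commutative equation $\alpha-\alpha\circ f=\beta$. In
\cite{LS22}, shrinking the domain by $\delta$ costs a factor
$\delta^{-d-1}$ in this equation. If functions are measured by the sum of
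their Fourier coefficients, the cost is only $\delta^{-1}$, as for one
derivative in $I$. With Nagumo's weights this becomes a factor $n$ at order
$n$.

We take as unknown $\psi=\eps\,\partial_\eps\phi\cdot\phi^{-1}$. Recovering
$\phi$ from $\psi$ is an integration in $\eps$, which divides the $n$-th
coefficient by $n$. The two factors cancel. We therefore need no quadratic
error estimates, no sequence of shrinking domains and no infinite product
of conjugacies. The complete proof is in Sections~\ref{sec:comm}
and~\ref{sec:proof}.

\subsection{Some remarks}

\begin{remark}
In \cite{LS22} the actions range over a convex complex neighbourhood
$\B_\rho$ of $[-1,1]^d$. POC is stated there over the cube, while its
commutative version is used at all real points of $\B_\rho$.
Theorem~\ref{main} covers both readings. If POC holds at all real points,
take for $\Omega$ the interior of $\B_\rho$; the solution is then analytic
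near the closed cube. If POC holds only over the cube, intersect this
$\Omega$ with $\{\Re I\in(-1,1)^d\}$; the solution is then analytic over the
open cube.

In the second reading the boundary cannot be included. Take $d=2$ and
\[
\alpha=c(I)\cos2\pi(\theta_1+\theta_2),\qquad
c(I)=\frac{I_1-1}{I_1+I_2-2}.
\]
Then $\beta=\alpha-\alpha\circ f$ is entire and vanishes at $I=(1,1)$, so
$e^{\eps\beta}$ satisfies POC over the closed square. But the Fourier
coefficient of index $(1,1)$ of $\phi^1$ must be $c(I)/2$, which has no
limit at that corner.
\end{remark}

\begin{remark}
Suppose that $\G$ is the complexification of a real algebra and that $\eta$
is real for real arguments. Then so is our solution, since formula
\eqref{quot} below takes real functions to real functions, and the other
steps are algebraic with rational coefficients.
\end{remark}

\section{The commutative equation over integrable dynamics}\label{sec:comm}

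In this section we solve
\begin{equation}\label{comm}
\alpha-\alpha\circ f=\beta \quad\text{on }\M,
\end{equation}
where $\beta$ is holomorphic on $\TT^d_s\times\Omega$ with values in a
Banach space. As in \cite{LS22}, we say that $\beta$ satisfies the
Commutative Periodic Orbit Condition (CPOC) if its sum over each periodic
orbit in $\M$ is zero.

\subsection{Vanishing on the resonances}

\begin{lemma}\label{vanish}
If $\beta$ satisfies CPOC, then $\hat\beta_k(I)=0$ for all $k\in\ZZ^d$ and
$I\in\Omega$ with $\<k,I\>\in\ZZ$. In particular, $\hat\beta_0\equiv0$.
\end{lemma}

\begin{proof}
Let $m\in\ZZ$ be such that $Z=\{I\in\Omega:\<k,I\>=m\}$ is nonempty. If
$I\in Z$ and $NI\in\ZZ^d$, then $\sum_{j=0}^{N-1}\beta(\theta+jI,I)=0$ for
all real $\theta$. The $k$-th Fourier coefficient of this sum is
$N\hat\beta_k(I)$. So $\hat\beta_k$ vanishes at the rational points of $Z$,
and by density on $Z\cap\RR^d$.

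The set $Z\cap\RR^d$ is nonempty, because $I\in Z$ implies
$(I+\bar I)/2\in Z$. At a real point of $Z$, all derivatives of
$\hat\beta_k|_Z$ can be computed in real directions, so they vanish. Since
$Z$ is connected, $\hat\beta_k|_Z=0$.
\end{proof}

\subsection{Estimates for the solution}

Fix $0<s<\rho$ and $0<\kappa\le1$. For $n\ge0$ put
\[
w(I)=\min\Big\{1,\frac{\dist(I,\partial\Omega)}{\kappa}\Big\},\qquad
\|v\|_n=\sum_{k\in\ZZ^d}e^{2\pi s|k|_1}\sup_{\Omega}\,w^n|\hat v_k| .
\]
Let $\A_n$ be the space of holomorphic functions on $\TT^d_s\times\Omega$
with $\|v\|_n<\infty$. Directly from the definition,
\begin{equation}\label{norms}
|v|\le w^{-n}\|v\|_n,\qquad \|v\|_{n+1}\le\|v\|_n,\qquad
\|uv\|_{m+n}\le\|u\|_m\|v\|_n .
\end{equation}

\begin{lemma}\label{solve}
Let $n\ge1$, and let $\beta\in\A_{n-1}$ satisfy CPOC. Then \eqref{comm} has
a solution $\alpha\in\A_n$ with
\[
\|\alpha\|_n\le\frac{4n}{\kappa}\,\|\beta\|_{n-1}.
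\]
\end{lemma}

\begin{proof}
Set $\hat\alpha_0=0$ and, for $k\neq0$,
\begin{equation}\label{quot}
\hat\alpha_k(I)=\frac{\hat\beta_k(I)}{1-e^{2\pi i\<k,I\>}} .
\end{equation}
The denominator has simple zeros in the coordinate $\<k,I\>$, so
$\hat\alpha_k$ is holomorphic on $\Omega$ by Lemma~\ref{vanish}.

Fix $I\in\Omega$ and let $\delta=\kappa w(I)/(2n)\le1/2$. From
$|\log(1-x)|\le2|x|$ for $|x|\le1/2$ we get
\[
|1-e^{2\pi i\zeta}|\ge\min\{1/2,\ \pi\dist(\zeta,\ZZ)\},\qquad\zeta\in\CC.
\]
So the denominator has modulus at least $\delta$ at every point $J$ with
$\dist(\<k,J\>,\ZZ)\ge\delta/2$. Either $I$ is such a point, or all points
of the circle $J=I+zk/|k|^2$, $|z|=\delta$, are, since there
$\<k,J\>=\<k,I\>+z$. Using the maximum principle in the second case, we
obtain in both cases
\[
|\hat\alpha_k(I)|\le\delta^{-1}\max_{|J-I|\le\delta}|\hat\beta_k(J)| .
\]
If $|J-I|\le\delta$, then $J\in\Omega$ and $w(J)\ge(1-\frac1{2n})w(I)$.
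Bernoulli's inequality gives $w(I)^{n-1}\le2w(J)^{n-1}$. Hence
\[
w(I)^n|\hat\alpha_k(I)|\le\frac{4n}{\kappa}\,
\sup_\Omega\,w^{n-1}|\hat\beta_k| .
\]
Summing over $k$ with the weights $e^{2\pi s|k|_1}$ proves the estimate.
The two sides of \eqref{comm} have the same Fourier coefficients.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

It remains to deduce $(C)$ and the bounds from $(A)$. Let
$D=\eps\,\partial_\eps$ and
\[
a=\eta^{-1}D\eta=\sum_{n\ge1}\eps^na^n .
\]
By the Schwarz lemma there is $0<t_0\le\rho$ such that
$\sigma:=\sup_{|\eps|<t_0}|\eta-\Id|\le1/2$. For $0<t_1<t_0$, Cauchy's
estimates give $|\hat a^n_k|\le C\sigma t_1^{-n}e^{-2\pi\rho|k|_1}$, with
$C=C(t_0,t_1)$. Since $s<\rho$, we can fix $0<t<t_1$ so small that
\begin{equation}\label{small}
\sum_{n\ge1}\|a^n\|_0\,t^n\le\frac{\kappa}{32}.
\end{equation}
If $t<\rho$ is prescribed, take $t<t_1<t_0=\rho$. Then \eqref{small} holds
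as soon as $\sup|\eta-\Id|$ is small enough.

\subsection{Formal construction of the solution}

A formal series $\psi=\sum_{n\ge1}\eps^n\psi^n$ determines a series $\phi$
by $D\phi=\psi\phi$ and $\phi^0=\Id$. Its inverse $\chi=\phi^{-1}$ satisfies
$D\chi=-\chi\psi$. Put $b=\phi a\chi$. In terms of coefficients,
\begin{equation}\label{rec}
n\phi^n=\sum_{j=1}^n\psi^j\phi^{n-j},\qquad
n\chi^n=-\sum_{j=1}^n\chi^{n-j}\psi^j,\qquad
b^n=\sum_{\substack{l+q+m=n\\ q\ge1}}\phi^la^q\chi^m .
\end{equation}
Note that $b^n$ depends only on $\psi^1,\dots,\psi^{n-1}$.

\begin{proposition}\label{formal}
One can choose $\psi^n\in\A_n$, $n\ge1$, so that $\phi$ is a formal solution
of \eqref{cob} and
\begin{equation}\label{psi}
\|\psi^n\|_n\le\frac{4n}{\kappa}\,\|b^n\|_{n-1}.
\end{equation}
\end{proposition}

\begin{proof}
On $\M$, consider the formal series $\tilde\eta=(\phi\circ f)\,\eta\,\chi$.
We want $\tilde\eta=\Id$. For any choice of $\psi$, the product of
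$\tilde\eta$ along the orbit of a point $p=f^Np$ is
$\phi(p)\eta^{(N)}(p)\chi(p)=\Id$, and the Leibniz rule gives
\begin{equation}\label{leib}
D\tilde\eta=(\psi\circ f)\,\tilde\eta+\tilde\eta\,(b-\psi).
\end{equation}

Suppose that $\psi^j\in\A_j$ have been chosen for $j<n$ so that
$\tilde\eta=\Id+O(\eps^n)$. For $n=1$ this holds because $\eta_0=\Id$. The
terms of order $n$ in \eqref{leib} are
\begin{equation}\label{order}
n\tilde\eta^n=\psi^n\circ f-\psi^n+b^n .
\end{equation}
The term of order $n$ in the product of $\tilde\eta$ along a periodic orbit
is the sum of $\tilde\eta^n$ over that orbit, so this sum is zero. By
\eqref{order}, $b^n$ satisfies CPOC. By \eqref{rec} and \eqref{norms},
$b^n\in\A_{n-1}$. Lemma~\ref{solve} now gives $\psi^n$ satisfying
$\psi^n-\psi^n\circ f=b^n$ and \eqref{psi}. With this choice
$\tilde\eta^n=0$, which completes the induction.
\end{proof}

\subsection{Convergence of the series}\label{sec:conv}

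Let $u_n=\max\{\|\phi^n\|_n,\|\chi^n\|_n\}$, so that $u_0=1$. For $n\ge1$,
formulas \eqref{rec}, \eqref{psi} and \eqref{norms} give
\[
u_n\le\frac1n\sum_{j=1}^n\frac{4j}{\kappa}\,\|b^j\|_{j-1}\,u_{n-j}
\le\frac4\kappa\sum_{\substack{q+l+m+r=n\\ q\ge1}}\|a^q\|_0\,u_lu_mu_r .
\]
The second inequality uses $j/n\le1$, and this is where the loss in
Lemma~\ref{solve} disappears. Multiply by $t^n$ and sum. By \eqref{small},
the partial sums $S_N=\sum_{n=0}^Nu_nt^n$ satisfy
\[
S_0=1,\qquad S_N\le1+\tfrac18S_{N-1}^3 .
\]
Hence $S_N\le2$ for all $N$.

By \eqref{norms}, the series $\phi$ and $\chi$ converge uniformly, with sums
bounded by $2$, on
\[
\{(\eps,\theta,I)\in\CC\times\TT^d_s\times\Omega:\ |\eps|<t\,w(I)\}.
\]
This open set contains $\{0\}\times\M$ and
$\E_t\times\TT^d_s\times\Omega_\kappa$. The identities
$\phi\chi=\chi\phi=\Id$ and \eqref{cob} hold for the series, so they hold
for the sums. Theorem~\ref{main} is proved. \qed

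\section{Continuation to the whole parameter disc}\label{sec:global}

We now prove the supplementary Theorem~\ref{global}. After a normalization,
the solution is given on each set $\{\theta=jI\}$ by a finite product of
values of $\eta$, which makes sense for all $\eps\in\E_\rho$. The next lemma
spreads this information to all of $\M$. Its proof is a rescaling argument
in the manner of Zalcman \cite{Zal75}.

\begin{lemma}\label{spread}
Let $g=\sum_m\eps^mg^m$ be holomorphic near $\{0\}\times\M$, with values in
a Banach space. Suppose that, for some $R>0$ and $M>1$,
\begin{equation}\label{lines}
|g^m(jI,I)|\le M^jR^{-m}\qquad\text{for all } m,j\ge1,\ I\in V.
\end{equation}
Then the series converges uniformly in a complex neighbourhood of each
point of $\E_R\times\M$.
\end{lemma}

\begin{proof}
Rescale $\eps$ so that $R=1$. Fix $p_0\in\M$ and lift it to $\RR^{2d}$.
Choose $C>0$ and a closed polydisc $P$ of centre $p_0$ and radius $r$, with
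real points in $\RR^d\times V$, such that $|g^m|\le e^{Cm}$ on $P$ for
$m\ge1$. On $P$ define the Lipschitz function
\[
h(p_0+z)=\frac{4C}{r^2}\sum_{\nu=1}^{2d}
\big(\Re(z_\nu^2)+2r|\Im z_\nu|\big)\ \ge\ \frac{4C}{r^2}|z|^2,
\]
and let $\mu_m=\max_P|g^m|e^{-mh}$. Since $h(p_0)=0$, it is enough to show
that $\limsup\mu_m^{1/m}\le1$. Suppose instead that $\mu_m\ge e^{\gamma m}$
for some $\gamma>0$ and infinitely many $m$. We consider only these $m$, and
take limits along a nonprincipal ultrafilter on them.

\smallskip
\emph{Rescaling at a real maximum.} At any point where $\mu_m$ is attained
we have $h\le C$, so $|z|\le r/2$. In each variable $z_\nu$, on the upper
and on the lower half-disc, $|g^m|e^{-mh}$ is the norm of a holomorphic
function. The maximum principle lets us move $z_\nu$ to the boundary of its
half-disc, and it cannot land on the arc. Treating the variables in turn, we
find a real maximum point $(\theta_m,I_m)$. Let $\theta_*=\lim\theta_m$.

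Take a linear functional $\lambda_m$ of norm
$|g^m(\theta_m,I_m)|^{-1}\le e^{-\gamma m}$ that equals $1$ at
$g^m(\theta_m,I_m)$, and put
\[
H_m(y)=\lambda_m\big(g^m(\theta_m,I_m+y/m)\big),\qquad
y\in\CC^d,\ |y|<mr/2 .
\]
By maximality $|H_m(y)|\le e^{L|y|}$, where $L$ is the Lipschitz constant of
$h$. By Montel's theorem, $H_m$ tends locally uniformly to an entire
function $H$, and $H(0)=1$.

\smallskip
\emph{Zeros of the limit.} Consider all finite limits
\[
(\tau,x)=\lim\,(j_m/m,\ j_mI_m-\ell_m),\qquad j_m\in\ZZ,\ \ell_m\in\ZZ^d .
\]
They form a subgroup of $\RR\times\RR^d$ that contains $\{0\}\times\ZZ^d$
and projects onto the first factor. Let $\Gamma$ be its closure.

Given such a limit with $0<\tau<\gamma/\log M$, define $y_m\in\RR^d$ by
$j_m(I_m+y_m/m)=\theta_m+\ell_m$. Then $y_m\to(\theta_*-x)/\tau$, and
\eqref{lines} gives $|H_m(y_m)|\le M^{j_m}e^{-\gamma m}\to0$. By continuity,
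\[
H\big((\theta_*-x)/\tau\big)=0\qquad\text{for all }(\tau,x)\in\Gamma
\text{ with }0<\tau<\gamma/\log M .
\]

A closed subgroup of $\RR^{d+1}$ is the direct sum of a linear subspace and
a discrete subgroup \cite[Chapter VII, \S1]{Bou}. The first projection of
$\Gamma$ is uncountable, so $\Gamma$ contains a line $\RR(1,\omega)$. Take
$x=\tau\omega-\ell$ with $\ell\in\ZZ^d$. We see that $H$ vanishes on a
half-line in $-\omega+\RR(\theta_*+\ell)$, and hence on this whole line. The
union of these lines is dense in $\RR^d$, which contradicts $H(0)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
Replace the solution of Theorem~\ref{main} by
$\phi(0,I)^{-1}\phi(\theta,I)$. It still solves \eqref{cob}, and now
$\phi(0,I)=\Id$. By \eqref{tele},
\[
\phi(jI,I)^{-1}=\eta^{(j)}(0,I),\qquad \phi(-jI,I)=\eta^{(j)}(-jI,I).
\]
The right-hand sides are holomorphic in $\eps\in\E_\rho$ and bounded by
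$M^j$, where $M=1+\sup|\eta|$. By Cauchy's estimates, both
$\phi(\theta,I)^{-1}$ and $\phi(-\theta,I)$ satisfy \eqref{lines} with
$R=\rho$. So the series of $\phi$ and $\phi^{-1}$ converge near
$\E_\rho\times\M$. As before, their sums are inverse to each other and
satisfy \eqref{cob}.
\end{proof}

\section{The case where $\G$ is a Lie group}\label{sec:Lie}

Let $\G$ be a complex Banach Lie group, with Lie algebra $\mathfrak g$
normed so that $|[x,y]|\le|x|\,|y|$. As in \cite{LS22}, the holomorphic
family is written for small $\eps$ as $\eta=\exp\xi$, with $\xi$ bounded and
holomorphic and $\xi_0=0$. Formal solutions are understood in exponential
coordinates. Theorem~\ref{main} then holds, with smallness measured by $\xi$
and with the bound $2$ omitted. The implications
$(C)\Rightarrow(B)\Rightarrow(A)$ are unchanged.

Assume $(A)$. The logarithmic derivatives $a=\eta^{-1}D\eta$ and
$\psi=(D\phi)\phi^{-1}$ take values in $\mathfrak g$. Since
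$a=\int_0^1e^{-\tau\ad_\xi}D\xi\,d\tau$, we can arrange \eqref{small} as
before. In place of the pair $\phi,\chi$ we use the single operator-valued
series $U=\Ad_\phi$. Formulas \eqref{rec} and \eqref{leib} become
\[
DU=\ad_\psi U,\qquad b=Ua,\qquad
\tilde\eta^{-1}D\tilde\eta=\Ad_{\tilde\eta}^{-1}(\psi\circ f)+b-\psi .
\]
If $\tilde\eta=\exp(\eps^n\tilde\eta^n+O(\eps^{n+1}))$, the last identity
gives \eqref{order}. The coefficients $\tilde\eta^n$ again add under
products. So the proof of Proposition~\ref{formal} applies.

With $u_n=\|U^n\|_n$, the computation of Section~\ref{sec:conv} gives
$S_N\le1+S_{N-1}^2/8$, and so $S_N\le2$. Then \eqref{small} and \eqref{psi}
give $\|\psi^n\|_n\le nt^{-n}/4$. Hence $\psi$ is holomorphic for
$|\eps|<t\,w(I)$. Integrate the right-invariant equation
\[
(\partial_\eps\phi)\phi^{-1}=\psi/\eps,\qquad\phi_0=\Id,
\]
along rays in $\eps$. This gives a holomorphic $\G$-valued map on the same
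domain. The corresponding $\tilde\eta$ is analytic and agrees with $\Id$ to
all orders in $\eps$, so $\phi$ solves \eqref{cob}.

For a real group, $\xi$ takes values in the complexification of
$\mathfrak g$, and the series are computed there. Then $\psi$ is real for
real arguments, and the last equation is integrated for real arguments
only.

Finally, Theorem~\ref{global} also holds for complex groups. Normalize
$\phi(0,I)=\Id$ and put $g(\theta,I)=(\phi^{-1}D\phi)(-\theta,I)$. Then
$g(jI,I)$ is the logarithmic derivative of $\eta^{(j)}(-jI,I)$. It is a sum
of $j$ terms, each obtained by applying fewer than $j$ operators
$\Ad_\eta^{-1}$ to a value of $a$. So \eqref{lines} holds for every
$R<\rho$, locally in $I$. By Lemma~\ref{spread}, the series $g$ converges
near $\E_\rho\times\M$, and integration along rays extends $\phi$.

\begin{thebibliography}{dlLMM86}

\bibitem[Bou66]{Bou}
N.~Bourbaki.
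\newblock {\em General Topology, Part 2}.
\newblock Hermann and Addison-Wesley, 1966.

\bibitem[dlL96]{Ll96}
R.~de~la Llave.
\newblock On necessary and sufficient conditions for uniform integrability
of families of Hamiltonian systems.
\newblock In {\em International Conference on Dynamical Systems (Montevideo,
1995)}, Pitman Res. Notes Math. Ser. 362, pages 76--109. Longman, 1996.

\bibitem[dlLMM86]{LMM86}
R.~de~la Llave, J.~M. Marco, and R.~Moriy\'on.
\newblock Canonical perturbation theory of Anosov systems and regularity
results for the Liv\v{s}ic cohomology equation.
\newblock {\em Ann. of Math. (2)}, 123:537--611, 1986.

\bibitem[dlLS21]{LS21}
R.~de~la Llave and M.~Saprykina.
\newblock Convergence of the Birkhoff normal form sometimes implies
convergence of a normalizing transformation.
\newblock arXiv:2103.13535, 2021.

\bibitem[dlLS22]{LS22}
R.~de~la Llave and M.~Saprykina.
\newblock Noncommutative coboundary equations over integrable systems.
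\newblock arXiv:2205.12356, 2022.

\bibitem[Kal11]{Kal11}
B.~Kalinin.
\newblock Liv\v{s}ic theorem for matrix cocycles.
\newblock {\em Ann. of Math. (2)}, 173:1025--1042, 2011.

\bibitem[Liv72]{Liv72}
A.~N. Liv\v{s}ic.
\newblock Cohomology of dynamical systems.
\newblock {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 36:1296--1320, 1972.

\bibitem[Mos65]{Mos65}
J.~Moser.
\newblock On the volume elements on a manifold.
\newblock {\em Trans. Amer. Math. Soc.}, 120:286--294, 1965.

\bibitem[Nag42]{Nag42}
M.~Nagumo.
\newblock \"Uber das Anfangswertproblem partieller Differentialgleichungen.
\newblock {\em Japan. J. Math.}, 18:41--47, 1942.

\bibitem[Poi92]{Poi}
H.~Poincar\'e.
\newblock {\em Les m\'ethodes nouvelles de la m\'ecanique c\'eleste},
volume~1.
\newblock Gauthier-Villars, Paris, 1892.

\bibitem[Tre23]{Tre23}
D.~Treschev.
\newblock Normalization flow.
\newblock arXiv:2303.02992, 2023.

\bibitem[Wal85]{Wal85}
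W.~Walter.
\newblock An elementary proof of the Cauchy--Kowalevsky theorem.
\newblock {\em Amer. Math. Monthly}, 92:115--126, 1985.

\bibitem[Zal75]{Zal75}
L.~Zalcman.
\newblock A heuristic principle in complex function theory.
\newblock {\em Amer. Math. Monthly}, 82:813--817, 1975.

\end{thebibliography}

\end{document}
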